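\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Fractional composite membranes of every order]{The optimal configuration and its free boundary in the fractional composite membrane problem of every order}
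\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\Om$ minimize the first Dirichlet eigenvalue of $(-\Delta)^s+\al\chi_D$ among sets of given measure. Gonz\'alez, Lee and Lee showed that $D$ is a sublevel set $\{u\le t\}$ of the eigenfunction when $s\le\frac12$, $\al$ is below a threshold, and $\pa\Om$ is $C^{1,1}$. We prove this for all $s\in(0,1)$, all $\al>0$ and all bounded domains.

In the same generality, the level set $\{u=t\}$ has locally finite $\cH^{n-1}$ measure, and we find the exact order of the volume of $\{|u-t|<\de\}$. The level set is a real analytic hypersurface outside a closed $\cH^{n-1}$-null set. Finally, rotational symmetry is lost on large annuli for every $s$ and every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain, that is, a bounded connected open set. Fix $0<s<1$, $\al>0$ and $0<A<|\Om|$. For measurable $D\subset\Om$, write $\lambda_\Om(\al,D)$ for the lowest eigenvalue of
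\begin{equation}\label{ev}
(-\Delta)^su+\al\chi_Du=\lambda u\quad\text{in }\Om,\qquad u=0\quad\text{in }\R^n\setminus\Om,
\end{equation}
and put
\[
\La=\La_\Om(\al,A)=\inf_{|D|=A}\lambda_\Om(\al,D).
\]
A minimizing set $D$ is an \emph{optimal configuration}. Together with its positive $L^2$-normalized eigenfunction $u$, it forms an \emph{optimal pair}. Configurations that differ by a null set are identified. The bathtub principle gives
\begin{equation}\label{bath}
\{u<t\}\subset D\subset\{u\le t\},\qquad t=\sup\{c:|\{u<c\}|<A\},
\end{equation}
where level sets are taken in $\Om$. What remains to be understood is the free boundary $\Ga=\{x\in\Om:u(x)=t\}$.

\begin{problem}
For arbitrary data $(\Om,s,\al,A)$:
\begin{enumerate}[(i)]
\item is $D=\{u\le t\}$?
\item how large is $\Ga$?
\item how regular is $\Ga$?
\end{enumerate}
\end{problem}

\subsection{History}
For the Laplacian, the sublevel set property and symmetry breaking on annuli are due to Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGI}. The free boundary was studied in \cite{Sh,CK,CKT}, and related unstable problems in \cite{MW,FMP}. The proof of the sublevel set property uses that $\Delta u=0$ a.e.\ on a level set, which has no counterpart for $(-\Delta)^s$.

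The fractional problem was treated by Gonz\'alez, Lee and Lee \cite{GLL}. Their main theorem \cite[Theorem 1.1]{GLL} gives existence and H\"older regularity on $C^{1,1}$ domains. It answers (i) under the assumptions
\[
s\le\tfrac12,\qquad \al<\overline\al_\Om(A),
\]
where $\overline\al_\Om(A)$ is the solution of $\La_\Om(\al,A)=\al$. They also prove symmetry breaking on planar annuli for $s<\frac12$, and they leave open whether the free boundary is smooth or analytic.

Fractional eigenvalues are optimized over rearrangement classes in \cite{ACF,IP,Gh}. In particular, optimal weights are monotone functions of the eigenfunction \cite{IP}. For maximizers of the fractional Dirichlet energy, \cite{BCM} treats the critical level set by rearranging the maximizer inside it. In our problem, arguments of this kind show that $D$ is one of the two extreme sets in \eqref{bath}. They do not show which one, or that the two agree.

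For minimizers of the fractional unstable obstacle problem, which has no volume constraint, Allen and Smit Vega Garcia \cite{AG} prove that the level set is null, that the two phases have the same boundary, and that both are nondegenerate. For $s>\frac12$ they also estimate the dimension of the singular set.

\subsection{Main results}
For $0<r,\de\le\frac14$ set
\[
\om(r)=\begin{cases}r^{2s},&s<\frac12,\\ r\log(1/r),&s=\frac12,\\ r,&s>\frac12,\end{cases}
\qquad
\om_*(\de)=\begin{cases}\de^{1/(2s)},&s<\frac12,\\ \de/\log(1/\de),&s=\frac12,\\ \de,&s>\frac12.\end{cases}
\]
Thus $\om_*$ is comparable to the inverse function of $\om$. The first theorem removes the restrictions on $s$, $\al$ and $\pa\Om$ from the sublevel set property, and gives it a sharp quantitative form.

\begin{theorem}\label{main}
Let $n\ge1$, $0<s<1$, $\al>0$, let $\Om$ be any bounded domain, and let $0<A<|\Om|$. Optimal pairs exist, and for each of them $\Ga\neq\emptyset$. Given an optimal pair and an open set $\Om'\Subset\Om$ that meets $\Ga$, there are $c,C>0$ such that the following hold.
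\begin{enumerate}[(i)]
\item $|\Ga|=0$, and therefore $D=\{x\in\Om:u(x)\le t\}$.
\item For $x\in\Ga\cap\Om'$ and $0<r\le c$, and for both signs,
\begin{gather*}
|\{\pm(u-t)>0\}\cap B_r(x)|\ge cr^n,\qquad \sup_{B_r(x)}\pm(u-t)\ge cr^{2s},\\
cr^{n-1}\le\cH^{n-1}(\Ga\cap B_r(x))\le Cr^{n-1}.
\end{gather*}
\item For $0<\de\le c$,
\[
c\,\om_*(\de)\le|\{x\in\Om':|u(x)-t|<\de\}|\le C\om_*(\de).
\]
\item $u$ has modulus of continuity $C\om$ in $\Om'$, and $u\in C^{1,2s-1}_{\rm loc}(\Om)$ if $s>\frac12$. In no neighborhood of a point of $\Ga$ does $u$ have a modulus of continuity $o(\om)$. In particular, for $s=\frac12$ it is not Lipschitz near any point of $\Ga$.
\end{enumerate}
\end{theorem}

If $\pa\Om$ is $C^{1,1}$, then $u\in C^s(\R^n)$ by \cite{RS}. In that case $\Ga$ is compact, $\cH^{n-1}(\Ga)<\infty$, and one may take $\Om'=\Om$ in (ii) and (iii).

The second theorem establishes the analyticity expected in \cite{GLL}, away from a negligible set.

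\begin{theorem}\label{analytic}
In the setting of Theorem \ref{main}, there is a relatively closed set $\Sigma\subset\Ga$ with $\cH^{n-1}(\Sigma)=0$ such that $\Ga\setminus\Sigma$ is a real analytic hypersurface.
\end{theorem}

We make no claim about the finer size of $\Sigma$. The last two results concern symmetry. They extend \cite[Corollary 1.3]{GLL}, whose proof uses the sublevel set property, and \cite[Theorem 1.4]{GLL} to the whole range of parameters.

\begin{corollary}\label{ball}
If $\Om$ is a ball, then for all $s$, $\al$ and $A$ the optimal pair is unique, and $\Om\setminus D$ is a concentric ball.
\end{corollary}

\begin{theorem}\label{breaking}
Let $n\ge2$, $0<s<1$, $\al>0$, $0<\theta<1$, and $\Om_b=\{b<|x|<b+1\}$. For all large $b$, no optimal configuration in $\Om_b$ of measure $\theta|\Om_b|$ is rotationally symmetric.
\end{theorem}

For $n\ge2$, the basic step towards Theorem \ref{main} is the inequality
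\begin{equation}\label{key}
\iint_{S\times S}\frac{dx\,dy}{|x-y|^{n-2s}}\le C\int_S|u-t|\,dx\qquad\text{for all measurable }S\subset\Om'.
\end{equation}
Moving $S$ to the other phase costs an amount comparable to the right side, and readjusting $u$ gains the left side. Restoring the volume costs only $O(|S|^2)$, which is negligible at small scales.

Several tools are borrowed. Volume-fixing variations go back to Almgren; see \cite{Ma}. Second order optimality conditions are used to prove nondegeneracy for local problems in \cite{FMP}. Our perimeter bound adapts the translation argument of Cinti, Serra and Valdinoci \cite{CSV}. Lemma \ref{steep} follows a polynomial part of the solution through the scales, in the spirit of \cite{ASW}. The improvement of flatness is modeled on \cite{CRS}. Analyticity is obtained by Angenent's parameter trick \cite{An}, which was applied to the fractional thin obstacle problem in \cite{KRS} and to planar patches in \cite{SQG}.

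\subsection{Outline}
Section \ref{s:pre} collects standard facts. Sections \ref{s:struc}--\ref{s:an} assume $n\ge2$. Theorem \ref{main} is proved in Sections \ref{s:struc}--\ref{s:size}, and Theorem \ref{analytic} in Sections \ref{s:blow} and \ref{s:an}. Section \ref{s:symm} deals with balls, and thereby with $n=1$. Section \ref{s:break} deals with annuli.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
\begin{enumerate}
\item We write $x=(x',x_n)$, $\Pi=\{x_n=0\}$, $B_r=B_r(0)$ and $B_r'=B_r\cap\Pi$.
\item $H^s_0(\Om)$ consists of the functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Om$. The form of $(-\Delta)^s$ is
\[
\cE(\phi,\psi)=\frac{c_{n,s}}2\iint\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dx\,dy,\qquad\cE(\phi)=\cE(\phi,\phi).
\]
\item $\eta\in C_c^\infty(B_1)$ is radial, nonincreasing and equal to $1$ on $B_{1/2}$, and $\eta_r=\eta(\cdot/r)$.
\item $P(E;U)$ is the perimeter of $E$ in $U$, and $\pa^*E$ is its reduced boundary in $\Om$; see \cite{AFP}.
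\item Local statements concern points of an arbitrary fixed $\Om'\Subset\Om$ and radii below a small $r_0$. The constants $r_0,c,C$ may depend on the optimal pair and on $\Om'$.
\end{enumerate}

\subsection{Optimal pairs}
The semigroup of the operator in \eqref{ev} is positivity improving and is dominated by $e^{-\tau(-\Delta)^s}$. Hence the first eigenvalue is simple, with an eigenfunction that is bounded and positive a.e.\ in $\Om$. No regularity of $\pa\Om$ is needed for this.

Existence is proved as in \cite{GLL}. Along a minimizing subsequence, $u_j\to u$ weakly in $H_0^s(\Om)$ and strongly in $L^2$, and $\chi_{D_j}\to\varrho$ weakly-$*$, where $0\le\varrho\le1$ and $\int\varrho=A$. The bathtub principle gives a set $D$ of measure $A$ with $\int_Du^2\le\int\varrho u^2$. So $(u,D)$ is optimal.

Fix an optimal pair. Since $u>0$ a.e., we have $t>0$. Put
\[
E=\Om\setminus D,\qquad v=u-t,\qquad V=\La-\al+\al\chi_E,\qquad f=Vu.
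\]
Thus $(-\Delta)^su=f$ in $\Om$. Let $Q(\phi,\psi)=\cE(\phi,\psi)-\int V\phi\psi$ and $Q(\phi)=Q(\phi,\phi)$. For $w\in H^s_0(\Om)$ and $F\subset\Om$ define
\[
J(w,F)=\cE(w)+\al\int_{\Om\setminus F}w^2-\La\int w^2+\al t^2(|F|-|E|).
\]
Optimality says that $J(w,F)\ge0$ whenever $|F|=|E|$. Since $Q(u,\cdot)=0$ on $H_0^s(\Om)$,
\begin{equation}\label{expand}
J(u+\phi,F)=Q(\phi)-\al\int(\chi_F-\chi_E)\big((u+\phi)^2-t^2\big).
\end{equation}

\subsection{Riesz potentials}
Let $K$ be the fundamental solution of $(-\Delta)^s$. For $n>2s$ it is a positive multiple of $|x|^{2s-n}$. For $n=1$ it is $-\frac1\pi\log|x|$ if $s=\frac12$, and a multiple of $|x|^{2s-1}$ if $s>\frac12$. We have
\[
u=K*f+H,
\]
where $H$ is $s$-harmonic in $\Om$, hence real analytic there by the Poisson formula. Direct integration gives $\|K(\cdot+h)-K\|_{L^1(B_R)}\le C_R\,\om(|h|)$. For $s>\frac12$ it also gives $\|\nabla K(\cdot+h)-\nabla K\|_{L^1}\le C|h|^{2s-1}$. This proves the first sentence of Theorem \ref{main}(iv).

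For $n\ge2$ and a bounded Lipschitz set $U$ with inner normal $\nu$, the identity $\dv(zK(z))=2sK(z)$ yields
\begin{equation}\label{layer}
K*\chi_U(x)=\frac1{2s}\int_{\pa U}K(x-y)\,(x-y)\cdot\nu(y)\,d\cH^{n-1}(y).
\end{equation}
Taking for $U$ a ball in $\Om$, we see that $K*\chi_\Om$ is analytic in $\Om$; for $n=1$ this is elementary. Therefore
\begin{equation}\label{split}
v=\al t\,K*\chi_E+K*(Vv\chi_\Om)+H_1,\qquad H_1\text{ analytic in }\Om.
\end{equation}
The function $Vv=\La v_+-(\La-\al)v_-$ is locally H\"older continuous in $\Om$. For $s\le\frac12$, the Schauder estimates \cite{Si} give
\begin{equation}\label{beta}
v-\al t\,K*\chi_E\in C^\beta_{\rm loc}(\Om),
\end{equation}
with some $\beta\in(2s,1)$ if $s<\frac12$, and some $\beta\in(1,2)$ if $s=\frac12$. Here $C^\beta$ means $C^{1,\beta-1}$ when $\beta>1$.

\section{Structure of the optimal configuration}\label{s:struc}

From here to the end of Section \ref{s:an}, $n\ge2$. We first show that a local change of volume costs only a quadratic error.

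\begin{lemma}\label{free}
There are $r_*,C>0$ with the following property. Let $B\subset\Om$ be a ball of radius at most $r_*$. Let $\phi\in H^s_0(\Om)$ vanish outside $B$, let $F\triangle E\subset B$, and put $m=|F\triangle E|$. Then
\[
J(u+\phi,F)\ge-Cm\,(m+\|\phi\|_{L^1}).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the support in $\Om$ of the distribution $\nabla\chi_E$. Every ball centered on $Z$ meets both $D$ and $E$ in positive measure, so $Z\subset\Ga$. The set $Z$ contains two distinct points $z_1,z_2$. Otherwise $\chi_E$ would be a.e.\ constant on the connected set $\Om\setminus Z$, contrary to $0<A<|\Om|$.

Let $d=|z_1-z_2|/10$, and choose $X_i\in C_c^\infty(\Om\cap B_d(z_i);\R^n)$ with $\int_E\dv X_i=1$. If $r_*\le d$, then $B$ is at distance at least $d$ from the support of one of the fields, say $X_i$. Let $\Phi_\tau$ be its flow, and put $u_\tau=u\circ\Phi_{-\tau}$ and $j_i(\tau)=J(u_\tau,\Phi_\tau E)$.

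After a change of variables, $\tau$ enters $j_i$ only through Jacobians and the kernel $|\Phi_\tau x-\Phi_\tau y|^{-n-2s}$. The first two $\tau$-derivatives of this kernel are $O(|x-y|^{-n-2s})$. Hence, for some $\mu_i\in\R$,
\[
j_i(\tau)=\mu_i\tau+O(\tau^2),\qquad |\Phi_\tau F|-|F|=|\Phi_\tau E|-|E|=\tau+O(\tau^2).
\]
If $r_*$ is small, we can choose $\tau=|E|-|F|+O(m^2)$ so that $|\Phi_\tau F|=|E|$. The two perturbations have disjoint supports, so \eqref{expand} gives
\[
0\le J(u_\tau+\phi,\Phi_\tau F)=J(u+\phi,F)+j_i(\tau)+2\cE(\phi,u_\tau-u).
\]
Another change of variables shows that $\int(u_\tau-u)(y)|x-y|^{-n-2s}dy=O(\tau)$ uniformly for $x\in B$. Thus $|\cE(\phi,u_\tau-u)|\le C|\tau|\|\phi\|_{L^1}$, and
\[
J(u+\phi,F)\ge\mu_i(|F|-|E|)-Cm(m+\|\phi\|_{L^1}).
\]

It remains to show that $\mu_i=0$. Apply the last inequality with $\phi=0$, first to $F=E\cup B_\rho(z_{3-i})$ and then to $F=E\setminus B_\rho(z_{3-i})$. In both cases $m>0$, and $J(u,F)=\al\int_{F\triangle E}|u^2-t^2|=o(m)$ as $\rho\to0$. Hence $\pm\mu_i\le0$.
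\end{proof}

\begin{lemma}\label{riesz}
Inequality \eqref{key} holds.
\end{lemma}

\begin{proof}
Put $I(S)=\iint_{S\times S}K(x-y)$. Since $K$ is positive definite, $I^{1/2}$ is subadditive. So we may assume that $S\subset B_r(x_0)$, with $x_0\in\Om'$ and a small $r$ fixed below, and that $S\subset D$ or $S\subset E$. Since $I(S)\le C|S|$, the inequality is trivial for subsets of $\{u<t/2\}$. So we may also assume $u\ge t/2$ on $S$.

Let $R=\min\{r_*,\dist(\Om',\pa\Om)\}$, $m=|S|$, and
\[
\psi=\big(K*\chi_S-mK(Re_1/2)\big)_+ .
\]
If $r/R$ is small, then $\psi$ vanishes outside $B_R(x_0)$, and $\psi\ge\frac12K*\chi_S$ on $S$. Moreover,
\[
c\|\psi\|_{L^2}^2\le\cE(\psi)\le\cE(K*\chi_S)=I(S),\qquad\|\psi\|_{L^1}\le Cm,\qquad m^2\le Cr^{n-2s}I(S),
\]
with constants independent of $r$. Let $F=E\triangle S$ and $0<\tau<1$. Take the upper sign below if $S\subset D$, and the lower sign if $S\subset E$. Lemma \ref{free} and \eqref{expand} give
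\[
-Cr^{n-2s}I(S)\le J(u\pm\tau\psi,F)\le C\int_S|v|+\Big(C\tau^2-\frac{\al t\tau}2\Big)I(S).
\]
Fix $\tau$ so that the last bracket is negative, and then fix $r$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) for $n\ge2$]
We saw that $\emptyset\ne Z\subset\Ga$. Taking $S=\Ga\cap\Om'$ in \eqref{key} gives $|\Ga\cap\Om'|=0$ for every $\Om'\Subset\Om$. Now use \eqref{bath}.
\end{proof}

From now on $E$ is the open set $\{u>t\}$.

\section{Nondegeneracy}\label{s:nondeg}

Split $K$ into a near part $K^r=\eta_rK$ and a far part $K_r=K-K^r$. Put
\[
v_r=v-K^r*f=K_r*f+H-t,\qquad q_r(x)=r^{1-2s}\nabla v_r(x).
\]
Since $f$ is bounded, we have locally in $\Om$
\begin{equation}\label{smooth}
|v-v_r|\le Cr^{2s},\qquad|D^2v_r|\le Cr^{2s-2}.
\end{equation}
Consequently
\begin{equation}\label{affine}
|v(x+rz)-v(x)-r^{2s}q_r(x)\cdot z|\le Cr^{2s}\qquad(|z|\le1).
\end{equation}

\begin{lemma}\label{density}
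The first two estimates of Theorem \ref{main}(ii) hold. In particular $\Ga=\Om\cap\pa E$. Moreover,
\begin{equation}\label{growth}
|v(x)|\ge c\min\{\dist(x,\Ga),r_0\}^{2s}\qquad(x\in\Om').
\end{equation}
\end{lemma}

\begin{proof}
Taking for $S$ a ball in \eqref{key}, we get $\sup_{B_\rho(x)}|v|\ge c_0\rho^{2s}$ for all $x\in\Om'$ and small $\rho$.

Suppose that one of $D$, $E$ has measure at most $\theta r^n$ in $B_{2r}(x)$. Outside a set of that measure, $f$ is within $C\om(r)$ of a constant on $B_{2r}(x)$. So the oscillation of $K^r*f$ on $B_r(x)$ is at most $C(\theta^{2s/n}+\om(r))r^{2s}$. Let $\rho=\e r$ and $p=\nabla v_r(x)$. By \eqref{smooth}, for $|y|\le\rho$,
\begin{equation}\label{nearaffine}
|v(x+y)-v(x)-p\cdot y|\le C\big(\e^2+\theta^{2s/n}+\om(r)\big)r^{2s}\le\tfrac14c_0\rho^{2s}.
\end{equation}
Here we first fix $\e$ small, using $2s<2$, and then take $\theta$ and $r_0$ small.

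If $x\in\Ga$, then \eqref{nearaffine} forces $|p|\rho\ge\frac34c_0\rho^{2s}$. Hence $\pm v(x+y)>0$ on the caps $\{y\in B_\rho:\pm p\cdot y>|p|\rho/2\}$. Each cap has measure $c\e^nr^n$, which is a contradiction if $\theta<c\e^n$. This proves the density estimate. The bound on $\sup\pm v$ follows from \eqref{key} with $S=\{\pm v>0\}\cap B_r(x)$.

If $B_{2r}(x)$ does not meet $\Ga$, then \eqref{nearaffine} applies and $v$ has one sign there. Hence
\[
|v(x+y)|\le|v(x+y)+v(x-y)|\le2|v(x)|+\tfrac12c_0\rho^{2s}\qquad(|y|\le\rho).
\]
Taking the supremum in $y$ gives \eqref{growth}.
\end{proof}

Next we follow $q_\rho$ as $\rho$ decreases. The function $\vartheta(z)=-K(z)\,z\cdot\nabla\eta(z)$ is smooth, radial, nonnegative and supported in $B_1$. Differentiating $K_\rho$ in $\rho$ gives
\begin{equation}\label{ode}
-\rho\,\pa_\rho q_\rho(x)=(2s-1)q_\rho(x)-\int\nabla\vartheta(z)f(x+\rho z)\,dz.
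\end{equation}
In particular $|\pa_\rho\nabla v_\rho|\le C\rho^{2s-2}$. Suppose that $x\in\Ga$ and that, for a unit vector $\nu$, the sets $(E-x)/\rho$ and $\{z\cdot\nu>0\}$ differ in $B_1$ by a set of measure $\mu$. Then the divergence theorem gives
\begin{equation}\label{force}
-\int\nabla\vartheta(z)f(x+\rho z)\,dz=c_1\nu+O(\mu+\om(\rho)),\qquad c_1=\al t\int_\Pi\vartheta>0.
\end{equation}

\begin{lemma}\label{steep}
Let $s\ge\frac12$. There is $M$ such that the following holds if $x_0\in\Ga$ and $|q_r(x_0)|\ge M$. The set $\Ga\cap B_{r/2}(x_0)$ lies in a $1$-Lipschitz graph, and $|q_\rho(x)|\ge\frac{c_1}2\log(r/\rho)$ for all $x$ in this set and all $\rho\le r$.
\end{lemma}

\begin{proof}
Fix such an $x$, and let $\sigma=\log(r/\rho)$ and $q(\sigma)=q_\rho(x)$. By \eqref{smooth}, $|q(0)-q_r(x_0)|\le C$. By \eqref{affine}, we may use \eqref{force} with $\nu=q/|q|$ and $\mu\le C/|q|$. Thus
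\[
q'=(2s-1)q+c_1\frac q{|q|}+O\big(|q|^{-1}+\om(re^{-\sigma})\big).
\]
For $M$ large and $r_0$ small, this gives $|q(\sigma)|\ge(M+c_1\sigma)/2$ for all $\sigma\ge0$. The first two terms on the right are parallel to $q$, so
\[
\int_0^\infty\big|(q/|q|)'\big|\,d\sigma\le C\int_0^\infty\Big(\frac1{|q|^2}+\frac{\om(re^{-\sigma})}{|q|}\Big)d\sigma\le\frac CM .
\]
Hence $q/|q|$ stays within $C/M$ of $\nu_0=q_r(x_0)/|q_r(x_0)|$. Let $y$ be another point of $\Ga\cap B_{r/2}(x_0)$. Applying \eqref{affine} at the scale $|y-x|$ gives $|\nu_0\cdot(y-x)|\le CM^{-1}|y-x|$. For large $M$ this is the graph property.
\end{proof}

\section{Size of the free boundary}\label{s:size}

\begin{lemma}\label{perimeter}
For $x_0\in\Ga$ we have $P(E;B_{r/2}(x_0))\le Cr^{n-1}$.
\end{lemma}

\begin{proof}
Let $x_0=0$. If $s\ge\frac12$ and $|q_r(0)|\ge M$, the claim follows from Lemma \ref{steep}, because the perimeter of an open set is at most the $\cH^{n-1}$ measure of its boundary \cite[Proposition 3.62]{AFP}. If $s<\frac12$, then $\|\nabla K_r\|_{L^1}\le Cr^{2s-1}$, so $q_r$ is bounded. Thus we may assume $|q_r(0)|\le C$.

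\emph{Step 1: growth.} By \eqref{smooth}, $|q_r|\le C$ in $B_{8r}$. Integrate the bound $|\pa_\rho\nabla v_\rho|\le C\rho^{2s-2}$ between $r$ and $|x-y|$, and use \eqref{affine}. This gives, for $x\in B_{8r}$ and $y\in\R^n$,
\begin{equation}\label{G}
|v(y)-v(x)|\le Cr^{2s}G(|x-y|/r),\qquad G(L)=(L+L^{2s})(1+|\log L|).
\end{equation}
For $|x-y|\ge r_0$ we have simply used that $v$ is bounded.

\emph{Step 2: the cost of a local translation.} The field
\[
X=\pa_2(x_2\eta_{4r})e_1-\pa_1(x_2\eta_{4r})e_2
\]
is divergence free, supported in $B_{4r}$, and equal to $e_1$ in $B_{2r}$. Let $\Psi_\e$, $|\e|\le r$, be its flow. Put $u^\e=u\circ\Psi_{-\e}$ and $E^\e=\Psi_\e E=\{u^\e>t\}$. The flow preserves measure, so
\[
0\le j(\e):=J(u^\e,E^\e)=\frac{c_{n,s}}2\iint(v(x)-v(y))^2(N_\e-N_0)\,dx\,dy,
\]
where $N_\e=|\Psi_\e x-\Psi_\e y|^{-n-2s}$. From $|D^iX|\le Cr^{-i}$ we get
\[
|\pa_\e^2N_\e|\le\frac{C}{r\,(r+|x-y|)\,|x-y|^{n+2s}}.
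\]
For $y\notin B_{8r}$ only $x\in B_{4r}$ contributes, and $\int_{B_{4r}}(N_\e-N_0)\,dx=0$. In this region we may therefore replace $(v(x)-v(y))^2$ by $v(x)^2-2v(x)v(y)$. The same holds with $x$ and $y$ exchanged. By \eqref{G} and $v(0)=0$,
\[
|j''|\le Cr^{n+2s-2}\Big(\int_0^{16}\frac{G(L)^2}{L^{1+2s}}\,dL+\int_1^\infty\frac{G(L)}{L^{2+2s}}\,dL\Big).
\]
Both integrals converge. Since $j\ge0=j(0)$, we obtain
\begin{equation}\label{cost}
j(\e)\le C\e^2r^{n+2s-2}.
\end{equation}

\emph{Step 3: comparison.} Let $\phi=u^\e-u$. Since the flow preserves measure, we can put
\[
a=\int\phi_+=\int\phi_-,\qquad m=|E^\e\setminus E|=|E\setminus E^\e|.
\]
Let $J_+=J(u+\phi_+,E\cup E^\e)$ and $J_-=J(u-\phi_-,E\cap E^\e)$. We have $\phi>0$ on $E^\e\setminus E$ and $\phi<0$ on $E\setminus E^\e$. Hence \eqref{expand} gives
\[
j(\e)=J_++J_--2\cE(\phi_+,\phi_-)\ge J_++J_-+cr^{-n-2s}a^2 .
\]
Lemma \ref{free} gives $J_-\ge-Cm(m+a)$. To estimate $J_+$, let $\zeta=\eta_{8r}$ and $\tau\ge0$. Then $|Q(\phi_+,\zeta)|\le Cr^{-2s}a$ and $Q(\zeta)\le Cr^{n-2s}$. On $E^\e\setminus E$ we have $\zeta=1$ and $u+\phi_+>t$. So Lemma \ref{free} and \eqref{expand} give
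\begin{align*}
-Cm(m+a+\tau r^n)&\le J(u+\phi_++\tau\zeta,E\cup E^\e)\\
&\le J_++C\tau r^{-2s}a+C\tau^2r^{n-2s}-2\al t\tau m .
\end{align*}
Combine these inequalities, and absorb the terms linear in $a$ into $cr^{-n-2s}a^2$ by Young's inequality. The result is
\[
2\al t\tau m\le j(\e)+C_1\tau^2r^{n-2s}+Cm^2 .
\]
The choice $\tau=\al tmr^{2s-n}/C_1$ gives $cm^2r^{2s-n}\le j(\e)+Cm^2$. For small $r$ the last term is absorbed, and \eqref{cost} yields $m\le C|\e|r^{n-1}$. Therefore
\[
\int_{B_r}|\chi_E(x-\e e_1)-\chi_E(x)|\,dx\le C|\e|r^{n-1}.
\]
The same holds in every coordinate direction, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv) for $n\ge2$]
By Lemmas \ref{density} and \ref{perimeter} and the relative isoperimetric inequality,
\[
c\rho^{n-1}\le P(E;B_\rho(x))\le C\rho^{n-1}\qquad(x\in\Ga\cap\Om').
\]
The perimeter measure is $\cH^{n-1}$ restricted to $\pa^*E\subset\Ga$. By the lower bound and \cite[Theorem 2.56]{AFP}, it locally dominates a multiple of $\cH^{n-1}$ restricted to $\Ga$. Hence
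\begin{equation}\label{reduced}
\cH^{n-1}(\Ga\setminus\pa^*E)=0,
\end{equation}
and (ii) follows.

Fix $x_0\in\Ga\cap\Om'$ and a small $r$. By (ii), a maximal $\rho$-separated subset of $\Ga\cap B_r(x_0)$ has cardinality comparable to $(r/\rho)^{n-1}$. So the $\rho$-neighborhood of $\Ga\cap B_r(x_0)$ has measure comparable to $\rho r^{n-1}$. On it $|v|\le C\om(\rho)$. This gives the lower bound in (iii).

For the upper bound let $S=\{x\in\Om':|v|<\de\}$. By \eqref{growth}, $S$ lies within distance $\rho_0=C\de^{1/(2s)}$ of $\Ga$. For $\rho_0\le\rho\le1$ it can thus be partitioned into at most $C\rho^{1-n}$ sets of diameter at most $\rho$. By the Cauchy--Schwarz inequality,
\[
|\{(x,y)\in S\times S:|x-y|\le\rho\}|\ge c|S|^2\rho^{n-1}.
\]
Multiply by $\rho^{2s-n-1}$, integrate, and use \eqref{key}:
\[
c|S|^2\int_{\rho_0}^1\rho^{2s-2}\,d\rho\le\iint_{S\times S}|x-y|^{2s-n}\,dx\,dy\le C\de|S|.
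\]
In each of the three cases this says $|S|\le C\om_*(\de)$.

Finally, suppose $u$ had a modulus $o(\om)$ near a point of $\Ga$. The proof of the lower bound would then give $|S|/\om_*(\de)\to\infty$ for any $\Om'$ containing that point. This contradicts the upper bound and completes (iv).
\end{proof}

\section{Blowups at the reduced boundary}\label{s:blow}

\begin{lemma}\label{C1}
Let $x_0\in\pa^*E$. Near $x_0$, in suitable coordinates, $E$ is the region above a $C^{1,\ga}$ graph for some $\ga>0$. If $s>\frac12$, then $\nabla u(x_0)\ne0$.
\end{lemma}

By De Giorgi's theorem, $(E-x_0)/\rho$ converges in $L^1_{\rm loc}$ to a half-space as $\rho\to0$. We treat the three ranges of $s$ in turn.

\begin{proof}[Proof for $s>\frac12$]
Since $u\in C^{1,2s-1}_{\rm loc}$, it suffices to prove the last assertion. Let $x_0=0$, let the half-space be $\{z_n>0\}$, and suppose $\nabla v(0)=0$. Then
\[
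\rho^{1-2s}\nabla v(\rho z)=\int\big(\nabla K(z-y)-\nabla K(-y)\big)f(\rho y)\,dy+O(\rho^{2-2s}).
\]
The kernel is integrable in $y$ and has integral zero. Also $f(\rho y)\to(\La-\al)t+\al t\chi_{\{y_n>0\}}$ boundedly and in $L^1_{\rm loc}$. So the right side tends, locally boundedly in $z$, to
\[
\al t\,e_n\int_\Pi\big(K(z-y)-K(y)\big)\,dy'=-c|z_n|^{2s-1}e_n,\qquad c>0.
\]
Thus $\rho^{-2s}v(\rho z)$ has a negative limit whenever $z_n>0$. This contradicts $E/\rho\to\{z_n>0\}$.
\end{proof}

Now let $s\le\frac12$. Fix $0<\ga_0<\min\{\frac14,\beta-2s\}$, with $2\ga_0<1-2s$ if $s<\frac12$, and let $0<\ga\le\ga_0$. Call $x\in\Ga$ \emph{$(r,k)$-flat} if for each $0\le j\le k$ there is a unit vector $\nu_j$ such that
\[
\big(E\triangle\{y:(y-x)\cdot\nu_j>0\}\big)\cap B_{2^{-j}r}(x)\subset\{y:|(y-x)\cdot\nu_j|\le2^{-j(1+\ga)}r\}.
\]

\smallskip
\noindent\textbf{Claim.} \emph{There are $\ga$ and $k_0$ such that, for small $r$ and $k\ge k_0$, every $(r,k)$-flat point $x\in\Ga\cap B_{r/2}(x_0)$ is $(r,k+1)$-flat.}
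\smallskip

The Claim implies the lemma. Indeed, by the density estimates, $E$ differs from a half-space in $B_{2r}(x_0)$ only within a slab of width $o(r)$. So for small $r$ all points of $\Ga\cap B_{r/2}(x_0)$ are $(r,k_0)$-flat, and hence $(r,k)$-flat for all $k$. This is the usual criterion for a $C^{1,\ga}$ graph, as in \cite[Section 6]{CRS}.

To prove the Claim, normalize $x=0$ and $\nu_k=e_n$, and put
\[
\ell=2^{-k}r,\quad\e=2^{-k\ga},\quad F=E/\ell,\quad\psi=\chi_F-\tfrac12,\quad\phi=\chi_{\{y_n>0\}}-\chi_F.
\]
We have $|\nu_j-\nu_{j+1}|\le C2^{-j\ga}$, so $|\nu_j-e_n|\le C(k-j)2^{-j\ga}$. Therefore
\begin{equation}\label{slab}
\{\phi\ne0\}\subset\{|y_n|\le C\e(1+|y|)^{1+2\ga_0}\},\qquad\int_{B_R}|\phi|\le C\e R^{n+2\ga_0}\quad(R\ge1).
\end{equation}
The inclusion is trivial for $|y|\ge2^k$, and $C$ does not depend on $\ga$. By \eqref{beta},
\begin{equation}\label{scaled}
\frac{v(\ell y)}{\al t\,\ell^{2s}}=K*\chi_F(y)+h(y).
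\end{equation}
On bounded sets $h$ differs by $O(\ell^{\beta-2s})=o(\e)$ from the constant $h(0)$ if $s<\frac12$, and from its affine part at $0$ if $s=\frac12$.

It suffices to show that $\pa F\cap B_1$ lies within $\e/4$ of a hyperplane through $0$. Each side of that slab in $B_1$ then lies in a single phase, and by the density estimates the two phases are different.

\begin{proof}[Proof of the Claim for $s=\frac12$]
All constants in this proof are independent of $\ga$. By \eqref{ode} and \eqref{force}, $|q_r(x_0)|\to\infty$ as $r\to0$. For small $r$, Lemma \ref{steep} then gives $|q_\ell(x)|\ge ck$.

Write \eqref{scaled} as $K^1*\psi+U$, where $U=K_1*\chi_F+h+\frac12\int K^1$. By \eqref{slab}, $D^2K_1*\phi=O(\e)$ in $B_1$. The matrix $D^2K_1*\chi_{\{y_n>0\}}$ is bounded, and only its $(n,n)$ entry is nonzero. With $p=\nabla U(0)$ it follows that
\[
|U(y)-U(0)-p\cdot y|\le C(\e+y_n^2)\qquad(y\in B_1).
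\]
Since $K^1*\psi$ is bounded, comparison with \eqref{affine} gives $\al t\,p=q_\ell(x)+O(1)$. So $|p|\ge ck$ for large $k$.

Let $y\in\pa F\cap B_1$. In $B_1(y)$, the function $\psi(z)$ equals $\frac12\operatorname{sgn}(z_n-y_n)$ outside the slab $|z_n-y_n|\le C\e$. Hence $|U(y)|=|K^1*\psi(y)|\le C\e\log(1/\e)$ for large $k$. This applies to $y=0$ as well, so
\[
\frac{|p\cdot y|}{|p|}\le\frac{C\e\log(1/\e)}k\le C\ga\e .
\]
Choose $\ga$ with $C\ga\le\frac14$, and then $k_0$ large.
\end{proof}

\begin{proof}[Proof of the Claim for $s<\frac12$]
Take $\ga=\ga_0$, and suppose that the Claim fails along a sequence with $k\to\infty$. By \eqref{slab}, along a subsequence the measures $\e^{-1}\phi\,dy$ converge weakly to a measure $g(y')\,dy'$ on $\Pi$, with $|g(y')|\le C(1+|y'|)^{1+2\ga_0}$. For $0<\rho\le\frac12$ put
\[
m_\rho=\int_\Pi K_\rho=c\rho^{2s-1},\qquad G_\rho(x')=\int_\Pi\big(K_\rho(x'-y',0)-K_1(y',0)\big)g(y')\,dy'.
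\]

\emph{Step 1: the equation on $\pa F$.} Write
\begin{align*}
K*\chi_F(x)={}&K^\rho*\psi(x)+\tfrac12\int K^\rho+\int_FK_1\\
&+\int\big(K_\rho(x-y)-K_1(y)\big)\big(\chi_{\{y_n>0\}}-\phi(y)\big)\,dy .
\end{align*}
The last kernel is $O(|y|^{2s-n-1})$ at infinity. The half-space contributes $\frac12\int(K^1-K^\rho)+m_\rho x_n+O(x_n^2)$. The tails of the integral against $\e^{-1}\phi$ are uniformly small, by \eqref{slab} and $2s+2\ga_0<1$. Since \eqref{scaled} vanishes on $\pa F$, there are constants $b_k$, independent of $\rho$, such that
\begin{equation}\label{lin}
\e^{-1}K^\rho*\psi(x)+m_\rho\,x_n/\e-G_\rho(x')=b_k+o(1).
\end{equation}
For each fixed $\rho$, this holds uniformly on bounded parts of $\pa F$.

\emph{Step 2: $g$ is affine.} Let $\zeta\in C_c^\infty(\R^{n-1})$. Integrate \eqref{lin} over $\{|x_n|<1\}$ against the measure $\zeta(x')\,\pa_n\chi_F$. Its total variation is bounded by Lemma \ref{perimeter}. We have $\pa_n\chi_F=\sigma-\pa_n\phi$, where $\sigma$ is surface measure on $\Pi$. Hence $x_n/\e$ contributes $\int\zeta g+o(1)$, while a function of $x'$ contributes its integral against $\zeta\,dx'$.

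For the first term of \eqref{lin}, let $\tilde K=K^\rho-K^{\rho'}$ with $\rho'<\rho$. This kernel is smooth and radial. Integration by parts and symmetrization give
\begin{align*}
\int\zeta\,(\tilde K*\psi)\,\pa_n\chi_F={}&\iint(\zeta(x')-\zeta(y'))\tilde K(x-y)\phi(x)\,d\sigma(y)\,dx\\
&-\frac12\iint(\zeta(x')-\zeta(y'))\,\pa_n\tilde K(x-y)\phi(x)\phi(y)\,dy\,dx,
\end{align*}
with $\phi$ restricted to $\{|x_n|<1\}$. Both inner integrals are $O(\rho^{2s})$, uniformly in $\rho'$. Letting $\rho'\to0$, we find that the first term of \eqref{lin} contributes at most $C_\zeta\rho^{2s}$ in absolute value. Thus
\[
\limsup_{k\to\infty}\Big|\int\zeta\,(m_\rho g-G_\rho-b_k)\,dx'\Big|\le C_\zeta\rho^{2s}.
\]
So $b_k\to b$ along a subsequence, and $m_\rho g-G_\rho\to b$ in distributions as $\rho\to0$.

The restriction of $K$ to $\Pi$ is a multiple of the kernel of $(-\Delta')^{1/2-s}$, where $\Delta'$ is the Laplacian of $\R^{n-1}$. Testing with $\pa_i\zeta$ therefore gives
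\[
\int g\,(-\Delta')^{1/2-s}\pa_i\zeta\,dy'=0\qquad(1\le i<n).
\]
The factor multiplying $g$ is bounded by $(1+|y'|)^{2s-n-1}$ times a Schwartz seminorm of $\zeta$. So the identity extends to all Schwartz functions, and $\hat g$ is supported at the origin. Hence $g$ is a polynomial, and by its growth it is affine.

\emph{Step 3: uniform convergence.} Since $g$ is affine and $K_\rho-K_{\rho'}$ is even with compact support, $m_\rho g-G_\rho$ does not depend on $\rho$. So it equals $b$, and \eqref{lin} becomes
\begin{equation}\label{lin2}
\e^{-1}K^\rho*\psi(x)+m_\rho\big(x_n/\e-g(x')\big)=o(1).
\end{equation}
Given $z\in\pa F\cap B_1$, let $x$ maximize $x_n/\e-g(x')-N|x'-z'|^2$ on $\pa F\cap\{|x'-z'|\le2,\ |x_n|\le1\}$. By \eqref{slab}, $|x'-z'|<1$ if $N$ is a large constant. In $B_\rho(x)$, the set $F$ then contains the region above a paraboloid through $x$ of opening $N\e$. Comparing with the tangent half-space,
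\[
K^\rho*\psi(x)\ge-C\e\int_{B_\rho'}|y'|^{2+2s-n}\,dy'=-C\e\rho^{1+2s}.
\]
By \eqref{lin2}, $z_n/\e-g(z')\le x_n/\e-g(x')\le C\rho^2+o(1)$. The lower bound is symmetric.

Since $\rho$ is arbitrary, $|z_n-\e g(z')|=o(\e)$ on $\pa F\cap B_1$. As $0\in\pa F$, we have $g(0)=0$. So the conclusion of the Claim holds for large $k$, a contradiction.
\end{proof}

\section{Analyticity}\label{s:an}

Fix a point of $\pa^*E$ and take it as the origin. By Lemma \ref{C1}, we may assume that $E=\{x_n>g(x')\}$ near $0$, where $g\in C^{1,\ga'}$, $g(0)=0$ and $\nabla g(0)=0$. Decrease $\ga'$ so that $\ga'<\min\{2s,1\}$; then $v\in C^{\ga'}$ near $0$. Fix $0<\ga<\ga'$, with $\ga<2s-1$ if $s>\frac12$.

Write $\de_h^2w(x)=w(x+h)+w(x-h)-2w(x)$. Let $Y$ be the space of continuous functions on $B_1'$ with finite norm
\[
\|w\|_Y=\|w\|_{L^\infty}+\sup\Big\{\frac{|\de_h^2w(x)|}{|h|^\ga\om(|h|)}:\ x\pm h\in B_1',\ 0<|h|\le\tfrac14\Big\}.
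\]
Then $C^{1,\ga}\subset Y$, and the two norms are equivalent if $s>\frac12$.

We shall pull back the potentials in \eqref{layer} and \eqref{split} by a map $\Phi$ close to the identity. Let $\zeta\in C_c^\infty(B_1)$ and $V_0=\La-\al+\al\chi_{\{y_n>0\}}$. Let $W\in C^\ga(\R^n)$ vanish on $\Pi$ and outside $B_1$. For $x\in B_1$ put
\begin{align*}
\cN(\Phi,W)(x)={}&\frac{\al t}{2s}\int_\Pi K(\Phi x-\Phi y)\,(\Phi x-\Phi y)\cdot\operatorname{cof}D\Phi(y)e_n\;\zeta(y)\,dy'\\
&+\int_{\R^n}K(\Phi x-\Phi y)\,V_0(y)W(y)\det D\Phi(y)\,dy .
\end{align*}
The kernel $K$ extends holomorphically to $\{|\operatorname{Im}z|<\frac12|\operatorname{Re}z|\}$, so $\Phi$ and $W$ may be complex valued.

\begin{lemma}\label{holo}
There is $\e_0>0$ such that, on $\{\|\Phi-\Id\|_{C^{1,\ga}(\R^n)}<\e_0\}$, the map $\cN$ is holomorphic with values in $C^{\ga'}(B_1)$. Its trace on $\Pi$ is holomorphic with values in $Y$, and
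\[
\|\cN\|_{C^{\ga'}(B_1)}+\|\cN|_\Pi\|_Y\le C(\|\zeta\|_{C^\ga}+\|W\|_{C^\ga}).
\]
If $s>\frac12$ and $\zeta,W$ are supported in $B_r$, then $C$ can be replaced by $Cr^{2s-1}$, and the same bound holds for $\|\cN\|_{C^1(B_1)}$.
\end{lemma}

\begin{proof}
$\cN$ is a sum of terms $\int_{\R^d}\mathcal K(\Phi x-\Phi y)\psi(y)\,dy$. Here $\R^d$ is $\Pi$ or $\R^n$, the kernel $\mathcal K$ is homogeneous of degree $2s-d$, and $\psi\in C^\ga$ is supported in $\overline B_r$, $r\le1$. We have used that $V_0W\in C^\ga$, because $W$ vanishes on $\Pi$.

A smooth dyadic partition of unity in $x-y$ splits such a term into pieces $N_\rho$ on which $|x-y|\sim\rho$, for dyadic $\rho\le4$. Let $a_\rho=\rho^{2s}\min\{1,(r/\rho)^d\}\|\psi\|_{C^\ga}$. Then
\[
|N_\rho|+\rho|\nabla N_\rho|\le Ca_\rho\ \text{ in }B_1,\qquad[N_\rho]_{C^\ga(B_1')}+\rho\,[\nabla'N_\rho]_{C^\ga(B_1')}\le Ca_\rho .
\]
The first bound is immediate. For the second, differentiate under the integral and then substitute $y=x-z$. The integrands depend on $x$ only through $\psi(x-z)$, $D\Phi(x)$ and $(\Phi(x)-\Phi(x-z))/|z|$. All three are $C^\ga$ in $x$, uniformly in $z$.

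It follows that
\begin{align*}
|N_\rho(x+h)-N_\rho(x)|&\le Ca_\rho\min\{1,|h|/\rho\}&&\text{in }B_1,\\
|\de_h^2N_\rho|&\le Ca_\rho|h|^\ga\min\{1,|h|/\rho\}&&\text{on }B_1'.
\end{align*}
Now sum over $\rho$, using $\sum\rho^{2s}\min\{1,|h|/\rho\}\le C\om(|h|)$. If $s>\frac12$, use $\sum a_\rho/\rho\le Cr^{2s-1}\|\psi\|_{C^\ga}$, which holds because $d>2s-1$. This proves the bounds.

Each value $\cN(\Phi,W)(x)$ is holomorphic in $(\Phi,W)$. With the bounds and Cauchy's formula, this gives holomorphy in norm.
\end{proof}

We also need a version of the implicit function theorem that does not require surjectivity.

\begin{lemma}\label{ift}
Let $\mathcal X,\mathcal Y$ be Banach spaces. Let $\cF:\R^d\times\mathcal X\to\mathcal Y$ be analytic near $0$, with $\cF(0)=0$, and suppose that $L=D_\xi\cF(0)$ satisfies $\|L\xi\|\ge c\|\xi\|$. If $\cF(a,\xi(a))=0$ for small $a$, $\xi(0)=0$, and $\xi$ is continuous at $0$, then $\xi$ is analytic near $0$.
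\end{lemma}

\begin{proof}
Write the equation as $L\xi=\mathcal R(a,\xi)$, where $D_\xi\mathcal R(0)=0$. The lower bound shows that small solutions are unique and that $\xi(a)=O(|a|)$.

Suppose that $\xi(a)$ is a polynomial up to $O(|a|^k)$. Then $L\xi(a)=\mathcal R(a,\xi(a))$ is a polynomial of degree at most $k$ up to $O(|a|^{k+1})$. Its coefficients lie in the range of $L$, as one sees by passing to the quotient by this closed subspace. So $\xi(a)$ is a polynomial up to $O(|a|^{k+1})$.

Thus $\xi$ has a Taylor series at $0$. Its coefficients obey the recursion of the analytic implicit function theorem, with $L^{-1}$ bounded on the range of $L$. By the usual majorant argument the series converges. Its sum solves the equation, and so equals $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic} for $n\ge2$]
Let $\Sigma=\Ga\setminus\pa^*E$. It is $\cH^{n-1}$-null by \eqref{reduced} and relatively closed by Lemma \ref{C1}. We must show that $g$ is analytic near $0$. We use two small radii $\rho\ll r$, with $r$ chosen first. Constants $C$ are independent of both, and $C_r$ is independent of $\rho$.

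\emph{Step 1: localization.} Put
\[
g_0=\eta_{2r}(x',0)\,g,\qquad\Phi_0(x)=x+g_0(x')e_n,\qquad W_0=\eta_r\,(v\circ\Phi_0).
\]
Then $W_0=0$ on $\Pi$, and $\|g_0\|_{C^{1,\ga}}+\|W_0\|_{C^\ga}\le Cr^{\ga'-\ga}$. Take $\zeta=\eta$ if $s\le\frac12$, and $\zeta=\eta_r$ if $s>\frac12$.

Apply \eqref{layer} to the part of $E$ in a small ball, and use \eqref{split}. This gives
\begin{equation}\label{W0}
W_0=\cN(\Phi_0,W_0)+H_2\circ\Phi_0\qquad\text{near }0.
\end{equation}
Here $H_2$ is the sum of $H_1$ and of potentials whose densities vanish near $0$. So $H_2$ is analytic near $0$.

\emph{Step 2: a family of solutions.} Let $\mathcal X$ be the space of pairs $(\vp,w)$, where $\vp\in C^{1,\ga}(\Pi)$ vanishes outside $B_\rho'$, and $w\in C^\ga(\R^n)$ vanishes on $\Pi$ and outside $B_{2\rho}$. We write $\|\vp\|$ and $\|w\|$ for these norms. For $a\in\R^{n-1}$ put
\begin{gather*}
\Phi_{a,\vp}(x)=\Phi_0(x)+\eta_\rho(0,x_n)\big(\eta_\rho(x',0)a,\ \vp(x')\big),\\
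\cG(a,\vp,w)=\cN(\Phi_{a,\vp},W_0+w)-\cN(\Phi_0,W_0)+\big(H_2\circ\Phi_{a,\vp}-H_2\circ\Phi_0\big).
\end{gather*}
The last bracket is supported in $B_{2\rho}$ and is extended by zero. By Lemma \ref{holo},
\[
\cF=(\cG|_\Pi,\ w-\cG):\R^{n-1}\times\mathcal X\to Y\times C^\ga(B_1)
\]
is analytic near $0$.

For small $a$ let $\vp_a(x')=g_0(x'+\eta_\rho(x',0)a)-g_0(x')$. Then $\Theta_a=\Phi_0^{-1}\circ\Phi_{a,\vp_a}$ is a $C^1$ diffeomorphism. It preserves $\Pi$ and both half-spaces, and it is the identity outside $B_{2\rho}$. Let $w_a=W_0\circ\Theta_a-W_0$. Since $\zeta=1$ on $B_{2\rho}$, a change of variables gives
\[
\cN(\Phi_{a,\vp_a},W_0+w_a)=\cN(\Phi_0,W_0)\circ\Theta_a .
\]
By \eqref{W0}, $\cG(a,\vp_a,w_a)=w_a$. Hence $\cF(a,\vp_a,w_a)=0$. Also $(\vp_a,w_a)\to0$ in $\mathcal X$ as $a\to0$, because $\ga<\ga'$.

Since $\vp_a(0)=g(a)$, Lemma \ref{ift} will finish the proof once we show
\begin{equation}\label{below}
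\|\vp\|+\|w\|\le C\big(\|T|_\Pi\|_Y+\|w-T\|_{C^\ga}\big),
\end{equation}
where $T$ is the derivative of $\cG$ at $0$ in the direction $(\vp,w)$.

\emph{Step 3: the estimate for $w$.} Let $\xi=\eta_\rho(0,x_n)\vp(x')e_n$. Since $\vp$ is supported in $\overline{B_\rho'}$, we have $\|\xi\|_{C^{1,\ga}}\le C\|\vp\|$. Moreover,
\[
T=D_\Phi\cN(\Phi_0,W_0)\xi+D_W\cN(\Phi_0,W_0)w+(\nabla H_2\circ\Phi_0)\cdot\xi .
\]
Lemma \ref{holo} gives $\|T\|_{C^{\ga'}}\le C_r(\|\vp\|+\|w\|)$. Therefore
\[
\|w\|\le C[w]_{C^\ga(B_{3\rho})}\le C\|w-T\|_{C^\ga}+C_r\rho^{\ga'-\ga}(\|\vp\|+\|w\|).
\]
For small $\rho$, \eqref{below} thus follows from
\begin{equation}\label{below2}
\|\vp\|\le C(\|T|_\Pi\|_Y+\|w\|).
\end{equation}

\emph{Step 4: proof of \eqref{below2} for $s>\frac12$.} Lemma \ref{holo} and Cauchy's estimate give
\[
\|T|_\Pi-b\vp\|_Y\le Cr^{2s-1-\ga}\|\vp\|+C\|w\|,\qquad b=\pa_nH_2\circ\Phi_0 .
\]
By \eqref{W0} and the $C^1$ bound in Lemma \ref{holo}, $b(0)=\pa_nv(0)+O(r^{2s-1-\ga})$. By Lemma \ref{C1}, $\pa_nv(0)\ne0$. Finally $\|(b-b(0))\vp\|_Y\le C_r\rho\|\vp\|$. So \eqref{below2} holds if first $r$ and then $\rho$ is small.

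\emph{Step 5: proof of \eqref{below2} for $s\le\frac12$.} By Cauchy's estimate, replacing $(\Phi_0,W_0)$ by $(\Id,0)$ in $D_\Phi\cN$ changes $T|_\Pi$ by at most $Cr^{\ga'-\ga}\|\vp\|$ in $Y$. For $x\in\Pi$,
\[
D_\Phi\cN(\Id,0)\xi(x)=\frac{\al t}{2s}\int_\Pi K(x-y)\big(\vp(x)-\vp(y)-\nabla\vp(y)\cdot(x-y)\big)\eta(y)\,dy .
\]
Write $\nabla\vp(y)=\nabla_y(\vp(y)-\vp(x))$ and integrate by parts, using $\dv_\Pi(zK)=(2s-1)K$. On $B'_{1/4}$ the right side becomes $\al t\,\mathcal L\vp$ plus a smooth multiple of $\vp$, where
\[
\mathcal L\vp(x)=\int_\Pi K^1(z)\big(\vp(x)-\vp(x+z)\big)\,dz .
\]
For $b\in C^{1,\ga}$ we have $|\de_h^2(b\vp)|\le C_b\min\{|h|,\rho\}^{1+\ga}\|\vp\|$. Hence $\|b\vp\|_Y\le C_b\frac{\rho}{\om(\rho)}\|\vp\|$. Altogether, in the norm of $Y$ restricted to $B'_{1/4}$,
\begin{equation}\label{TL}
\|T-\al t\,\mathcal L\vp\|_Y\le\Big(Cr^{\ga'-\ga}+C_r\frac\rho{\om(\rho)}\Big)\|\vp\|+C\|w\|.
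\end{equation}
Note that $\rho/\om(\rho)\to0$ as $\rho\to0$.

It remains to bound $\mathcal L\vp$ from below. The quantity $N=\sup_h|h|^{-1-\ga}\|\de_h^2\vp\|_{L^\infty}$ is comparable to $\|\vp\|$. Assume $N>0$, and pick $h$ with $\|\de_h^2\vp\|_{L^\infty}\ge\frac12N|h|^{1+\ga}$. Changing the sign of $\vp$ if needed, pick $x$ with $\de_h^2\vp(x)=\|\de_h^2\vp\|_{L^\infty}$. Since $|\vp|\le CN\rho^{1+\ga}$, we have $|h|+|x|\le C\rho$.

Let $R$ be a large constant and $\tilde K=K^1-K^{R|h|}$. For small $\rho$ we have $0\le\tilde K\le K^1$. Since $x$ is a maximum point of $\de_h^2\vp$,
\[
\de_h^2\mathcal L\vp(x)\ge\de_h^2\vp(x)\int_\Pi\tilde K-\int_\Pi\de_h^2\tilde K(z)\big(\vp(x+z)-\vp(x)-\nabla\vp(x)\cdot z\big)\,dz .
\]
Here $\int_\Pi\tilde K\ge c\,\om(R|h|)/(R|h|)\ge c(R|h|)^{2s-1}$. Also $|\de_h^2\tilde K(z)|\le C|h|^2|z|^{2s-n-2}$, and $\de_h^2\tilde K$ vanishes for $|z|<R|h|/4$. So the last integral is at most $CR^{\ga-1}N|h|^{1+\ga}(R|h|)^{2s-1}$ in absolute value.

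Fixing $R$ large, we get $\de_h^2\mathcal L\vp(x)\ge cN|h|^\ga\om(|h|)$. Together with \eqref{TL}, this gives \eqref{below2} if first $r$ and then $\rho$ is small.
\end{proof}

\section{Symmetry property}\label{s:symm}

Let $\Om$ be a ball centered at $0$, in any dimension $n\ge1$, and let $u^*$ be the symmetric decreasing rearrangement of $u$. By \cite[Theorem A.1]{FS}, $\cE(u^*)\le\cE(u)$, with equality only if $u$ is a translate of $u^*$. Also $\int_Eu^2\le\int_{E^*}(u^*)^2$, where $E^*$ is the centered ball of measure $|E|$. Optimality forces equality. Since $u>0$ a.e.\ in $\Om$, we conclude that $u=u^*$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{analytic} for $n=1$]
Now $\Om$ is an interval, so $u$ is even and nonincreasing for $x>0$. Suppose that $u$ is constant on an open interval $I\subset\Om\cap(0,\infty)$. For $x\in I$,
\[
\frac d{dx}(-\Delta)^su(x)=c_{1,s}\int_0^\infty\big(|x-y|^{-1-2s}-|x+y|^{-1-2s}\big)\,(-du)(y)>0.
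\]
But $f$ takes at most two values on $I$, a contradiction. Hence $\Ga=\{-b,b\}$ and $E=(-b,b)$, where $2b=|\Om|-A$. All remaining assertions follow once we show that $|v(x)|$ is comparable to $\om(|x-b|)$ near $b$.

For $s\le\frac12$ this follows from \eqref{beta} and $(K*\chi_E)'(x)=K(x+b)-K(x-b)$.

For $s>\frac12$ we need $u'(b)\ne0$. Suppose that $u'(b)=0$. Take $\zeta\in C_c^\infty(\Om)$ equal to $1$ near $b$ and to $0$ near $-b$. By \eqref{expand}, as $\e\to0^+$,
\[
0\le J(u+\tau\e\zeta,E+\e)=\e^2\big(\tau^2Q(\zeta)-2\al t\tau\big)+o(\e^2).
\]
This is false for small $\tau>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
By Theorem \ref{main}(i) and $u=u^*$, the set $\Om\setminus D$ is the centered ball of measure $|\Om|-A$. This determines $D$. Simplicity of the first eigenvalue then determines $u$.
\end{proof}

\section{Symmetry breaking}\label{s:break}

As in \cite{CGI,GLL}, we compare a radial configuration with one that leaves part of the annulus empty. We make the comparison in the limit $b\to\infty$, where both problems become one-dimensional.

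\begin{proof}[Proof of Theorem \ref{breaking}]
Let $\mu$ be the first Dirichlet eigenvalue of $(-\Delta)^s$ on $(0,1)$, and let $\mu'=\La_{(0,1)}(\al,\theta/2)$. Since $\mu'$ is attained by a positive function, $\mu'>\mu$.

\emph{Upper bound.} Take nonzero $\vp\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(\R^{n-1})$, and put $w(x)=\psi(x'/R)\vp(x_n-b)$. For fixed $R$ and large $b$, the support of $w$ lies in $\Om_b$ and has measure less than $(1-\theta)|\Om_b|$. So some admissible $D$ avoids it. Plancherel's theorem and $|\xi|^{2s}\le|\xi_n|^{2s}+|\xi'|^{2s}$ bound the Rayleigh quotient of $w$ by that of $\vp$ plus $CR^{-2s}$. Since $C_c^\infty(0,1)$ is dense in $H_0^s((0,1))$,
\[
\limsup_{b\to\infty}\La_{\Om_b}(\al,\theta|\Om_b|)\le\mu .
\]

\emph{Lower bound for radial sets.} Let $D=\{x:|x|-b\in D_1\}$ have measure $\theta|\Om_b|$. For large $b$ we have $|D_1|\ge\theta/2$. By simplicity, the first eigenfunction has the form $u(x)=h(|x|-b)$, with $h=0$ outside $(0,1)$. In polar coordinates, for $2<R<b$,
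\[
\cE(u)\ge|\mathbb S^{n-1}|(b-R)^{n-1}\,\frac{c_{n,s}}2\iint_{(-R,R)^2}\frac{(h(\sigma)-h(\tau))^2}{|\sigma-\tau|^{1+2s}}\,\Xi(L)\,d\sigma\,d\tau,
\]
where
\[
L=\frac{\sqrt{(b+\sigma)(b+\tau)}}{|\sigma-\tau|}\ge\frac{b-R}{2R},\qquad
\Xi(L)=\int_{\mathbb S^{n-1}}\frac{L^{n-1}\,d\cH^{n-1}(e)}{(1+L^2|e-e_n|^2)^{(n+2s)/2}} .
\]
By Fatou's lemma,
\[
\liminf_{L\to\infty}\Xi(L)\ge\int_{\R^{n-1}}(1+|z|^2)^{-(n+2s)/2}\,dz=\frac{c_{1,s}}{c_{n,s}}.
\]
The part of the one-dimensional energy of $h$ outside $(-R,R)^2$ is at most $CR^{-2s}\|h\|_{L^2}^2$. Hence, uniformly over radial $D$, as $b\to\infty$,
\[
\lambda_{\Om_b}(\al,D)\ge(1-o(1))\,\mu'-CR^{-2s}.
\]
Choose $R$ with $CR^{-2s}<(\mu'-\mu)/2$. Then no radial $D$ is optimal for large $b$.
\end{proof}

\end{document}
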